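\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{frontmatter}

\title{A quenched invariance principle for long jump random walks in degenerate ergodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves an almost sure stable limit theorem for random walks on $\Z^d$ among stationary ergodic conductances $w_{xy}|x-y|^{-d-\alpha}$, for all $d\geq1$ and $0<\alpha<2$. The walk starts from a fixed point, and the convergence holds in path space. No independence, no mixing rate and no moment of $1/w$ is assumed, and most of the conductances may vanish. For product weights $w_{xy}=a_xa_y$ it is enough that the ergodic field $a$ be square integrable. The proof uses the long jumps of the walk to spread out its law on every scale, in place of a regularity theory. Moreover, an example shows that our maximal condition on the weights cannot be replaced by moment bounds.
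\end{abstract}

\begin{keyword}
Random conductance model \sep quenched invariance principle \sep stable processes \sep non-local operators
\MSC[2020] 60K37, 60F17, 60G52
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

This paper studies reversible random walks with heavy tailed jumps in a random medium which is only assumed to be stationary and ergodic. The question is whether, in almost every fixed medium, the walk started at the origin looks like a stable process on large scales. A statement of this kind is called a \emph{quenched invariance principle}.

Fix $d\geq1$ and $\alpha\in(0,2)$. Let $(\tau_x)_{x\in\Z^d}$ be an ergodic, measure preserving action on a probability space $(\Omega,\PP)$. Consider random weights and conductances
$$w_{xy}=w_{yx}\geq0,\qquad w_{xy}(\tau_z\omega)=w_{x+z,y+z}(\omega),\qquad C_{xy}=\frac{w_{xy}}{|x-y|^{d+\alpha}}\;,$$
with $w_{xx}=C_{xx}=0$. Let $V$ be the set of endpoints of the edges of positive weight. We always assume that almost surely $V$ is non-empty and is connected by these edges, and we put $\PP_0=\PP(\,\cdot\,|\,0\in V)$. A \emph{speed measure} is a field $\theta_x=\theta_0\circ\tau_x\geq0$ which is integrable and is positive exactly on $V$. The corresponding walk $X$ on $V$ has generator
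$$Lf(x)=\frac1{\theta_x}\sum_yC_{xy}\big(f(y)-f(x)\big)\;,$$
and its law when started from $x$ is denoted by $P^\omega_x$. The usual choices are $\theta=\one_V$ and $\theta_x=\pi_x:=\sum_yC_{xy}$.

\vspace{3mm}
For conductances which lead to a Brownian limit, quenched invariance principles in degenerate ergodic media have a well developed theory; see for example \cite{ADS,BS,BCKW} and the survey \cite{Bis}. In the stable case the results known to us are of two types.

The first type is homogenization. Chen, Kim and Kumagai \cite{CKK} used Mosco convergence for independent weights. Ergodic media were treated by Kassmann, Piatnitski and Zhizhina \cite{KPZ} in the uniformly elliptic case, and under moment conditions on the coefficients and their inverses by Flegel and Heida \cite{FH} and by Chen, Chen, Kumagai and Wang \cite{CCKW}. Convergence of energies or resolvents describes a walk whose starting point is spread over a macroscopic region. If $w$ is bounded above and below, the heat kernel estimates of \cite{BL} allow one to pass to a single starting point, but these estimates are not available for degenerate weights.

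The second type consists of quenched theorems which rest on independence. The closest one is due to Chen, Kumagai and Wang \cite{CKW}. Their criterion asks for quantitative bounds on spatial averages of the weights and their inverses, and they verify it for independent weights with enough positive and negative moments. Stable limits on long range percolation clusters were obtained by Crawford and Sly \cite{CS} and by Berger and Tokushige \cite{BT}.

To our knowledge, the quenched invariance principle for degenerate weights which are merely ergodic has remained open. We prove it under three assumptions, all of which concern only the edges at the origin.

\begin{itemize}
\item[(A1)] Almost surely, $n^{-d}\sum_zw_{0z}\,\delta_{z/n}$ converges vaguely on $\R^d\setminus\{0\}$ to a Radon measure $\kappa^\omega$, as the real parameter $n$ tends to infinity.
\item[(A2)] The random variable $w^*:=\sup_{r\geq1}r^{-d}\sum_{|z|\leq r}w_{0z}$ is integrable.
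\item[(A3)] There is $\eta>0$ such that, with positive probability,
$$\liminf_{r\to\infty}\,r^{-d}\,\#\{z:|z|\leq r,\ w_{0z}\geq\eta\}>0\;.$$
\end{itemize}

\paragraph{\bf Theorem 1.1} \emph{Assume (A1), (A2) and (A3), let $\theta$ be a speed measure, and put $\nu=|z|^{-d-\alpha}\,\EE\kappa^\omega$. For $\PP_0$-almost every $\omega$, the law of
$$\big(n^{-1}X_{n^\alpha t}\big)_{t\geq0}$$
under $P_0^\omega$ converges weakly, in the Skorokhod $J_1$ topology, to the law of the symmetric $\alpha$-stable process with L\'evy measure $\nu/\EE\theta_0$. If $\alpha<1$, assumption (A3) can be dropped (and then $\nu$ may vanish).}
\vspace{3mm}

\noindent The second theorem applies this to lattice models of the kinds considered in \cite{KPZ,CCKW} and in \cite{FH}. We write $f\in L\log L$ if $\EE[f\log(1+f)]<\infty$.

\paragraph{\bf Theorem 1.2} \emph{The conclusion of Theorem 1.1 holds, with $\nu(dz)=\bar w\,|z|^{-d-\alpha}dz$, in each of the following situations.}
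\begin{enumerate}
\item \emph{$w_{xy}=\Phi(\xi_x,\xi_y)$ for $x\neq y$, where $\xi$ is a stationary ergodic field with values in a Polish space, $\Phi\geq0$ is symmetric and continuous, and for some measurable $a\geq0$ one of these conditions holds:}
\begin{itemize}
\item \emph{$\Phi(u,v)\leq a(u)a(v)$ and $a(\xi_0)\in L^2$;}
\item \emph{$\Phi(u,v)\leq a(u)+a(v)$ and $a(\xi_0)\in L\log L$;}
\item \emph{$\Phi(u,v)\leq a(u)a(v)$, $a(\xi_0)\in L\log L$ and the $\xi_x$ are independent.}
\end{itemize}
\emph{Here $\bar w=\iint\Phi\,d\lambda\,d\lambda$, where $\lambda$ is the law of $\xi_0$.}
\item \emph{$w_{xy}=W_{xy}$ whenever $x$ precedes $y$ in the lexicographic order. The field $W\geq0$ is stationary under all shifts of $\Z^d\times\Z^d$ and ergodic under the diagonal ones, and $W_{00}\in L\log L$. Here $\bar w=\EE W_{00}$.}
\end{enumerate}

\paragraph{Remark} The standing connectivity assumption is automatic if the weights are positive, or if $w_{xy}=a_xa_y$ with $a\not\equiv0$. Apart from it, (A3) is the only lower bound required. We do not decide whether $L\log L$ can be weakened to $L^1$ in Theorem 1.2. Long range percolation does not satisfy (A2), so the results of \cite{CS,BT} are not contained in ours.
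\vspace{3mm}

\noindent The macroscopic jumps are easy to identify by the ergodic theorem along the path. The difficulty for $\alpha\geq1$ is the drift produced by the smaller ones. Time reversal controls this drift, by the method of Lyons and Zheng \cite{LZ} and Takeda \cite{Ta}, but only if the initial law is spread out. The main observation here is that the walk produces such a law by itself. After a time of order $r^\alpha$ it makes a jump whose endpoint is uniformly distributed on a set of about $r^d$ sites. This jump is isolated by a splitting in the spirit of Nummelin \cite{Nu}. Time reversal then controls the path until the corresponding jump on the scale $2r$, and the resulting bounds can be summed over all dyadic scales.

\vspace{3mm}
Section \ref{prel} collects the ergodic theorems and introduces a convenient clock. Theorem 1.1 is proved in Section \ref{proof}. Section \ref{border} shows what can go wrong without (A2), and Section \ref{model} contains the proof of Theorem 1.2.

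\section{Preliminaries}\label{prel}

We write $B(x,r)=\{y\in\Z^d:|y-x|\leq r\}$, and $|A|$ for the cardinality of a set. The letter $c$ denotes positive constants which may change from line to line. In this section and in the next one, (A1) and (A2) are assumed.

\paragraph{\bf Spatial averages} We recall two facts about a stationary field $(f_z)_{z\in\Z^d}$ with $0\leq f_0\in L^1$ (\cite{Kr}, Ch.~6). The multiparameter ergodic theorem gives, almost surely,
\begin{equation}\label{space}
n^{-d}\sum_zf_z\,\delta_{z/n}\longrightarrow\EE[f_0|\mathcal I]\,dz\qquad\mbox{vaguely on }\R^d,
\end{equation}
where $\mathcal I$ is the invariant $\sigma$-algebra. By Wiener's dominated ergodic theorem, $\sup_{r\geq1}r^{-d}\sum_{|z|\leq r}f_z$ belongs to $L^2$ if $f_0\in L^2$, and to $L^1$ if $f_0\in L\log L$.

\paragraph{\bf The auxiliary walk} Splitting the sum into the shells $2^k\leq|z|<2^{k+1}$, one finds for $\rho\geq1$
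$$\sum_zC_{0z}\Big(1\wedge\frac{|z|^2}{\rho^2}\Big)\leq2^dw^*\sum_{k\geq0}2^{-k\alpha}\Big(1\wedge\frac{4^{k+1}}{\rho^2}\Big)\leq c_{d,\alpha}\,w^*\rho^{-\alpha}\;.$$
Thus $m_x:=c_{d,\alpha}\,w^*\circ\tau_x$ is a speed measure, and
\begin{equation}\label{rate}
\frac1{m_x}\sum_yC_{xy}\Big(1\wedge\frac{|y-x|^2}{\rho^2}\Big)\leq\rho^{-\alpha}\qquad\mbox{for all }x\in V,\ \rho\geq1\;.
\end{equation}
Let $Y$ be the walk with speed measure $m$. Its jumps of length greater than $\rho$ occur at rate at most $\rho^{-\alpha}$, and its total jump rate is at most $1$. Its law in a fixed medium is written $P_0$, or $P_\mu$ if the initial measure is $\mu$. We put $m(B)=\sum_{x\in B}m_x$ and
$$S^\rho_t=\sum_{s\leq t}(Y_s-Y_{s-})\,\one_{\{|Y_s-Y_{s-}|\leq\rho\}}\;.$$

\paragraph{\bf Time averages} The process $\omega_t=\tau_{Y_t}\omega$ is reversible and ergodic with respect to the probability $m_0\PP/\EE m_0$ (see \cite{DFGW,Bis}). Indeed, reversibility follows from the symmetry and stationarity of $C$. If an event $A$ is invariant for $\omega_t$, then by connectivity $\one_A(\tau_x\omega)$ does not depend on $x\in V$. Its common value is shift invariant, hence almost surely constant.

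Let $F\in L^1(\PP)$ vanish on $\{0\notin V\}$. By Birkhoff's theorem, for $\PP_0$-almost every $\omega$,
\begin{equation}\label{time}
\frac1t\int_0^t\frac{F(\omega_s)}{m_0(\omega_s)}\,ds\longrightarrow\frac{\EE F}{\EE m_0}\qquad P_0\mbox{-almost surely.}
\end{equation}

\paragraph{\bf The limit measure} For $n\geq1$ define
$$\nu_n^\omega=n^\alpha\sum_zC_{0z}\,\delta_{z/n}\;,\qquad\nu^\omega=|z|^{-d-\alpha}\kappa^\omega\;.$$
By (A1), $\nu_n^\omega\to\nu^\omega$ vaguely on $\R^d\setminus\{0\}$, and by \eqref{rate} we have $\nu_n^\omega(1\wedge|z|^2)\leq m_0$. Hence $\nu=\EE\nu^\omega$ is a L\'evy measure, and $\EE\nu_n^\omega\to\nu$ by dominated convergence. Since $\EE C_{0z}=\EE C_{0,-z}$, the measure $\nu$ is symmetric. Replacing $n$ by $bn$ shows that $\nu(bA)=b^{-\alpha}\nu(A)$ for $b>0$. So $\nu$ is the L\'evy measure of a symmetric $\alpha$-stable process, and it gives no mass to spheres centred at the origin.

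\paragraph{\bf Convergence of jump processes} We use the following special case of \cite{JS}, Theorem VIII.2.17. Let $\epsilon>0$, and let $Z^n$ be adapted processes which are equal to the sums of their jumps, all of length greater than $\epsilon$. Let $\Pi^n_t$ be the compensator of the measure which counts the jumps of $Z^n$ up to time $t$. Suppose that, for a finite measure $\Pi$, one has $\Pi^n_t(g)\to t\,\Pi(g)$ in probability for every $t$ and every bounded continuous $g$. Then $Z^n$ converges in law, in the $J_1$ topology, to the compound Poisson process with jump measure $\Pi$.

\section{Main results}\label{proof}

\paragraph{\bf Spread out initial laws} The first two lemmas hold in any fixed medium satisfying \eqref{rate}. The first one is a version of the inequality of \cite{LZ,Ta}.

\paragraph{\bf Lemma 3.1} \emph{Let $B\subset\Z^d$ be finite, let $\zeta_B$ be the exit time of $Y$ from $B$, and let $\mu$ be a measure on $B\cap V$ with $\mu\leq\beta m$. Given $\rho\geq1$ and $T,h>0$, put $\ell=\rho\max\{1,(T\rho^{-\alpha})^{1/2}\}$. Then}
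$$P_\mu\Big(\sup_{t\leq T,\;t<\zeta_B}|S^\rho_t|\geq h\Big)\leq11d\,\beta\,m(B)\exp\Big(-\frac h{2d\ell}\Big)\;.$$

\paragraph{Proof} Let $\tilde Y$ be the chain on $B\cap V$ obtained by suppressing the jumps which leave $B$. It is reversible with respect to $m|_B$, and it can be coupled to agree with $Y$ before $\zeta_B$. Start it from the law $m|_B/m(B)$. Fix a coordinate $i$ and define
$$a(x,y)=\frac{y_i-x_i}\ell\,\one_{\{|y-x|\leq\rho\}}\;,\qquad b(x)=\frac1{m_x}\sum_{y\in B}C_{xy}\,a(x,y)\;,$$
$$D_t=\sum_{s\leq t}a(\tilde Y_{s-},\tilde Y_s)\;,\qquad M_t=D_t-\int_0^tb(\tilde Y_s)\,ds\;.$$
We have $|a|\leq1$, and \eqref{rate} gives $m_x^{-1}\sum_yC_{xy}\,a(x,y)^2\leq\rho^{2-\alpha}\ell^{-2}\leq1/T$. Since $e^u-1-u\leq u^2$ for $|u|\leq1$, the processes $\exp(\pm M_t-t/T)$ are supermartingales. Therefore
\begin{equation}\label{exp}
P\Big(\sup_{t\leq T}|M_t|\geq v\Big)\leq2e^{1-v}\qquad\mbox{for }v>0\;.
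\end{equation}
Let $\hat M$ be the same functional of the path reversed at time $T$. By reversibility it also satisfies \eqref{exp}. As $a$ is antisymmetric, outside the jump times we have
$$\hat M_{T-t}=D_t-D_T-\int_t^Tb(\tilde Y_s)\,ds\;,\qquad\mbox{and so}\qquad2D_t=M_t+\hat M_{T-t}-\hat M_T\;.$$
It follows that $P(\sup_{t\leq T}|D_t|\geq2v)\leq4e^{1-v}\leq11e^{-v}$. Take $v=h/(2d\ell)$ and sum over $i$. Finally, $\mu$ is at most $\beta m(B)$ times the initial law used above. \qed

\paragraph{\bf Lemma 3.2} \emph{Let $K,r\geq1$, and let $x$ satisfy $m(B(x,\rho))\leq K\rho^d$ for all $\rho\geq1$. Let $\mu$ be a probability on $B(x,r)\cap V$ with $\mu\leq Kr^{-d}m$. Then for all $u,\Lambda\geq1$}
$$P_\mu\Big(\sup_{t\leq ur^\alpha}|Y_t-x|>\Lambda r\Big)\leq c\,u\,\Lambda^{-\alpha/2}\;,\qquad c=c(d,\alpha,K)\;.$$

\paragraph{Proof} We may assume $\Lambda\geq16$ and $u\leq\Lambda^{\alpha/2}$, since otherwise the bound is trivial. Put $B=B(x,\Lambda r)$, $\rho=\Lambda^{1/2}r$ and $T=ur^\alpha$, so that $\ell=\rho$ in Lemma 3.1. The probability of a jump longer than $\rho$ up to time $T$ is at most $T\rho^{-\alpha}=u\Lambda^{-\alpha/2}$. If there is no such jump and $\zeta_B\leq T$, then
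$$|S^\rho_{\zeta_B-}|\geq\Lambda r-r-\rho\geq\Lambda r/2\;.$$
By Lemma 3.1 this has probability at most $11dK^2\Lambda^d\exp(-\Lambda^{1/2}/(4d))$, which is bounded by $c\Lambda^{-\alpha/2}$. \qed

\paragraph{\bf Labelled jumps} Assume now (A3). For $\eta\in(0,1)$ and $j\in\mathbb N$ let
$$A_j(x)=\{y\in B(x,2^j):\ w_{xy}\geq\eta,\ m_y\geq\eta\}\;.$$
Given also $j_0\in\mathbb N$, call $x$ \emph{good} if
$$|A_j(x)|\geq\eta2^{jd}\ \mbox{ for all }j\geq j_0\;,\qquad m(B(x,\rho))\leq\eta^{-1}\rho^d\ \mbox{ for all }\rho\geq1\;.$$
If $\eta$ is small and $j_0$ is large, the origin is good with positive probability. To see this, note that $w_{0y}>0$ implies $m_y>0$. The sites with $0<m_y<\eta$ have density $\PP(0<m_0<\eta)$, which tends to $0$ with $\eta$, so removing them does not destroy (A3). Moreover $\sup_{\rho\geq1}\rho^{-d}m(B(0,\rho))$ is almost surely finite. We fix such $\eta$ and $j_0$, and put $K=\eta^{-2}$.

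Each time $Y$ jumps from a good site $x$ to a site $y$, we use independent randomness to give this jump at most one label. The label $j\geq j_0$ is chosen with probability
$$p_j(x,y)=\frac{\eta^2\,2^{-j\alpha}}{2\,|A_j(x)|\,C_{xy}}\,\one_{\{y\in A_j(x)\}}\leq\frac12\Big(\frac{|y-x|}{2^j}\Big)^{d+\alpha}\one_{\{|y-x|\leq2^j\}}\;.$$
The inequality shows that $\sum_jp_j(x,y)\leq1$, so this is possible. Jumps with label $j$ occur from $x$ at rate $2^{-j\alpha}q(x)$, where
$$q(x)=\frac{\eta^2}{2m_x}\,\one_{\{x\text{ is good}\}}\;.$$
Let $\sigma_j$ be the time of the first one. Conditionally on $\sigma_j$ and on the past strictly before it, the point $Y_{\sigma_j}$ is uniformly distributed on $A_j(Y_{\sigma_j-})$. In particular,
\begin{equation}\label{spread}
\mbox{the conditional law of }Y_{\sigma_j}\mbox{ is at most }K2^{-jd}m\;.
\end{equation}
Put $\Gamma_t=\int_0^tq(Y_s)\,ds$. By \eqref{time}, $\Gamma_t/t$ converges almost surely to a positive constant, which we call $2\gamma$. Since $\one_{\{\sigma_j>t\}}\exp(2^{-j\alpha}\Gamma_t)$ is a martingale,
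\begin{equation}\label{wait}
P_0(\sigma_j>t,\ \Gamma_t\geq\gamma t)\leq\exp(-\gamma t2^{-j\alpha})\;.
\end{equation}
Thus every $\sigma_j$ is almost surely finite, and so is $R_j:=\sup_{t\leq\sigma_j}|Y_t|$.

The next lemma is the central step. It says that the walk reaches a spread out law on the scale $2^J$ before it can travel much further than $2^J$.

\paragraph{\bf Lemma 3.3} \emph{For $\PP_0$-almost every $\omega$, the sequence $(2^{-J}R_J)_{J\geq j_0}$ is tight under $P_0$.}

\paragraph{Proof} Fix $\delta>0$. Choose $j_1\geq j_0$, depending on $\omega$ and $\delta$, such that the event
$$E=\{\Gamma_t\geq\gamma t\mbox{ for all }t\geq2^{j_1\alpha}\}$$
has probability at least $1-\delta$. Let $L\geq1$ and $J>j_1$. For $j_1\leq j<J$ define
$$u_j=L(J-j)\;,\qquad\Lambda_j=L^{4/\alpha}\,2^{(J-j)/2}\;,$$
$$F_j=\{\sigma_{j+1}>u_j2^{j\alpha}\}\;,\qquad G_j=\Big\{\sup_{t\leq u_j2^{j\alpha}}|Y_{\sigma_j+t}-Y_{\sigma_j-}|>\Lambda_j2^j\Big\}\;.$$
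By \eqref{wait}, $P_0(E\cap F_j)\leq e^{-\gamma L(J-j)/4}$. The site $Y_{\sigma_j-}$ is good, so \eqref{spread}, the strong Markov property and Lemma 3.2 with $r=2^j$ give
$$P_0(G_j)\leq c\,L^{-1}(J-j)\,2^{-\alpha(J-j)/4}\;.$$
We can therefore choose $L$, independently of $J$, so that the sum of all these probabilities is less than $\delta$.

Outside $F_j\cup G_j$ we have $\sigma_{j+1}\leq\sigma_j+u_j2^{j\alpha}$, and hence $R_{j+1}\leq R_j+\Lambda_j2^j$. This is true whichever of $\sigma_j$ and $\sigma_{j+1}$ comes first. Summing over $j$, with probability at least $1-2\delta$ we get
$$R_J\leq R_{j_1}+3L^{4/\alpha}\,2^J\;.$$
Since $R_{j_1}$ is finite and does not depend on $J$, the lemma follows. \qed

\paragraph{\bf Small and large jumps} We can now treat separately the jumps below and above a small macroscopic threshold.

\paragraph{\bf Lemma 3.4} \emph{Assume (A3) or $\alpha<1$. For $\PP_0$-almost every $\omega$ and all $T,\delta>0$,}
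$$\lim_{\epsilon\to0}\,\limsup_{n\to\infty}\,P_0\Big(\sup_{t\leq Tn^\alpha}|S_t^{\epsilon n}|>\delta n\Big)=0\;.$$

\paragraph{Proof} If $\alpha<1$, summing \eqref{rate} over dyadic scales gives
$$\frac1{m_x}\sum_{|y-x|\leq\rho}C_{xy}|y-x|\leq c\rho^{1-\alpha}\;.$$
The expected total length of the jumps in question is then at most $cT\epsilon^{1-\alpha}n$, and we are done.

Assume (A3). We may take $T\geq1$, $\epsilon<\min\{\delta,1\}$ and $n$ large. Define $J$ by $\epsilon^2n/2<2^J\leq\epsilon^2n$, and let $E=\{R_J\leq\epsilon n/2\}$. By Lemma 3.3, $\limsup_nP_0(E^c)$ tends to $0$ with $\epsilon$. On $E$ no jump up to time $\sigma_J$ is longer than $\epsilon n$, and so
$$|S^{\epsilon n}_t|=|Y_t|\leq\delta n/2\qquad\mbox{for }t\leq\sigma_J\;.$$
By the strong Markov property it remains to estimate
\begin{equation}\label{rest}
P_\mu\Big(\sup_{t\leq Tn^\alpha}|S_t^{\epsilon n}|\geq\delta n/2\Big)\;,\qquad\mbox{where }\mu=P_0(E,\ Y_{\sigma_J}\in\cdot\,)\;.
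\end{equation}
The measure $\mu$ has mass at most $1$ and is carried by $B(0,n)$. By \eqref{spread}, it satisfies $\mu\leq2^dK(\epsilon^2n)^{-d}m$.

Let $H$ be the event that, up to time $Tn^\alpha$, there are at most $\epsilon^{-2}$ jumps longer than $\epsilon n$ and none longer than $n/\epsilon$. By \eqref{rate} and Markov's inequality,
$$P_\mu(H^c)\leq T\epsilon^{2-\alpha}+T\epsilon^\alpha\;.$$
Put $N=\epsilon^{-3}+\delta+2$ and $B=B(0,Nn)$. Suppose that $H$ occurs, and that $|S^{\epsilon n}_t|<\delta n/2$ for all $t\leq Tn^\alpha$ with $t<\zeta_B$. Then $\zeta_B>Tn^\alpha$, for otherwise we would have
$$|Y_{\zeta_B}|\leq n+\epsilon^{-3}n+\delta n/2+\epsilon n\leq Nn\;.$$
Apply Lemma 3.1 with $\rho=\epsilon n$ and time horizon $Tn^\alpha$, so that $\ell=T^{1/2}\epsilon^{1-\alpha/2}n$. Since $m(B)\leq c(\omega)(Nn)^d$, the quantity \eqref{rest} is at most
$$T\epsilon^{2-\alpha}+T\epsilon^\alpha+c(\omega)\,\epsilon^{-2d}N^d\exp\Big(-\frac{\delta\,\epsilon^{\alpha/2-1}}{4d\,T^{1/2}}\Big)\;.$$
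This bound does not depend on $n$, and it tends to $0$ with $\epsilon$ because $\alpha<2$. \qed

\paragraph{\bf Lemma 3.5} \emph{For $\PP_0$-almost every $\omega$ and all $\epsilon>0$, the process
$$Z^{n,\epsilon}_t=n^{-1}\big(Y_{n^\alpha t}-S^{\epsilon n}_{n^\alpha t}\big)$$
converges in law under $P_0$ to the compound Poisson process $Z^\epsilon$ with jump measure $\one_{\{|z|>\epsilon\}}\,\nu/\EE m_0$.}

\paragraph{Proof} The compensator of the jumps of $n^{-1}Y_{n^\alpha\cdot}$ up to time $t$ is
$$\Pi^n_t=n^{-\alpha}\int_0^{n^\alpha t}\frac{\nu_n^{\omega_s}}{m_0(\omega_s)}\,ds\;.$$
We follow the proof of Maker's ergodic theorem \cite{Ma}. For $g\in C_c(\R^d\setminus\{0\})$ let
$$F_N(\omega)=\sup_{n\geq N}|\nu_n^\omega(g)-\nu^\omega(g)|\;.$$
We have $F_N\leq c(g)\,m_0$ and $F_N\to0$ almost surely, so $\EE F_N\to0$. Applying \eqref{time} to $\nu^\omega(g)$ and to $F_N$, we obtain almost surely, for all $t$ and all $N\in\mathbb N$,
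$$\limsup_{n\to\infty}\Big|\Pi^n_t(g)-\frac{t\,\nu(g)}{\EE m_0}\Big|\leq\frac{t\,\EE F_N}{\EE m_0}\;.$$
Let $N\to\infty$, and let $g$ run over a countable family which determines vague convergence. It follows that almost surely $\Pi_t^n\to t\nu/\EE m_0$ vaguely, for all $t$.

By \eqref{rate}, $\Pi^n_t(\{|z|>R\})\leq tR^{-\alpha}$ for $R\geq1$. Also $\nu(\{|z|=\epsilon\})=0$. Hence the restrictions of these measures to $\{|z|>\epsilon\}$ converge weakly, and the criterion recalled in Section \ref{prel} applies. \qed

\paragraph{Proof of Theorem 1.1} Let $Z$ be the symmetric stable process with L\'evy measure $\nu/\EE m_0$. Since $\nu$ is symmetric, the L\'evy--It\^o decomposition shows that $Z^\epsilon$ converges in law to $Z$ as $\epsilon\to0$. Lemmas 3.4 and 3.5, together with the standard approximation theorem (\cite{Bil}, Theorem 3.2), now imply that $n^{-1}Y_{n^\alpha\cdot}$ converges in law to $Z$ under $P_0$, for $\PP_0$-almost every $\omega$.

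For a general speed measure put $A_t=\int_0^t\theta_{Y_s}/m_{Y_s}\,ds$. This function is continuous and strictly increasing, and by \eqref{time} we have $A_t/t\to b:=\EE\theta_0/\EE m_0$. The process $Y_{A^{-1}(t)}$ is the walk $X$, which in particular does not explode. Almost surely $n^{-\alpha}A^{-1}(n^\alpha t)\to t/b$, locally uniformly in $t$. Therefore $n^{-1}X_{n^\alpha\cdot}$ converges in law to $(Z_{t/b})_{t\geq0}$, whose L\'evy measure is $\nu/\EE\theta_0$. \qed

\paragraph{Remark} For $\theta=\pi$ the holding times are independent with mean $1$. One more time change shows that the theorem also holds for the discrete time walk with transition probabilities $C_{xy}/\pi_x$, with limiting L\'evy measure $\nu/\EE\pi_0$.

\section{A borderline case}\label{border}

It is natural to ask whether (A2) can be replaced by a bound on the moments of the individual weights. The answer is negative, even if the weights are bounded below.

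\paragraph{\bf Proposition 4.1} \emph{For all $d\geq1$ and $\alpha\in(0,2)$ there is a stationary ergodic medium such that}
\begin{enumerate}
\item \emph{$w_{xy}\geq1$ for $x\neq y$, and $\sup_z\EE w_{0z}^p<\infty$ for every $p\geq1$;}
\item \emph{almost surely $w_{0z}=1$ for all but finitely many $z$, so that (A1) and (A3) hold;}
\item \emph{for almost every $\omega$, the rescaled walk with $\theta\equiv1$ has no $\alpha$-stable limit under $P_0^\omega$.}
\end{enumerate}

\paragraph{Proof} For $k\geq3$ put
$$n_k=4^k,\qquad t_k=n_k^\alpha,\qquad K_k=\log^2k,\qquad\rho_k=(2^kt_k)^{2/\alpha}\;.$$
Declare each site to be a \emph{$k$-seed} with probability $1/(k|B(0,2\rho_k)|)$, and to be \emph{$k$-flagged} with probability $1/K_k$. All these choices are independent. Let $U_k$ be the set of $k$-flagged sites within distance $2\rho_k$ of a $k$-seed. Define
$$w_{xy}=1+K_k^2\,\one_{\{x,y\in U_k\}}\qquad\mbox{if }n_k<|x-y|\leq2n_k\;,$$
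and $w_{xy}=1$ for all other pairs $x\neq y$. This medium is a factor of an i.i.d. field, so it is ergodic. The first two statements follow from $\PP(0\in U_k)\leq1/(k\log^2k)$. Since $\EE\pi_0<\infty$, the walk does not explode and the medium seen from it is stationary under $\PP$.

Let $\psi_k(\omega)$ be the $P_0^\omega$-probability that no jump with length in $(n_k,2n_k]$ occurs up to time $t_k$. The absence of jumps with length in $(1,2]$ up to time $1$ is a continuity set for every $\alpha$-stable process. So it is enough to show that almost surely $\psi_k$ does not converge.

Let $\tilde X$ be the walk from $0$ with the edges of these lengths removed, and denote its expectation in a fixed medium by $\tilde E$. Its law does not depend on the $k$-seeds or the $k$-flags. With sums taken over $n_k<|z|\leq2n_k$, we have
$$\psi_k=e^{-b_k}\,\tilde Ee^{-I_k}\;,\qquad b_k=t_k\sum_z|z|^{-d-\alpha}\longrightarrow b>0\;,$$
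$$I_k=K_k^2\int_0^{t_k}\sum_z|z|^{-d-\alpha}\,\one_{\{\tilde X_s,\,\tilde X_s+z\in U_k\}}\,ds\;.$$
Define $I_k'$ in the same way, with $U_k$ replaced by the set of all $k$-flagged sites. Given the path $\tilde X$, the mean of $I_k'$ over the flags is $b_k$. The terms indexed by $(s,z)$ and $(s',z')$ are independent unless the two pairs of sites intersect. All nearest neighbour conductances are equal to $1$, so Nash's inequality bounds the return probability of $\tilde X$ at time $t$ by $ct^{-1/2}$. Consequently
$$\EE\tilde E\,|I_k'-b_k|^2\leq cK_k^4\big(t_k^{-1/2}+n_k^{-d}\big)\;.$$
Moreover, by stationarity and because $\alpha/2<1$,
$$\EE\tilde E\sup_{s\leq t_k}|\tilde X_s|^{\alpha/2}\leq t_k\sum_{z\in\Z^d}\EE C_{0z}\,|z|^{\alpha/2}\leq ct_k\;.$$
Thus the averaged probability that $\tilde X$ leaves $B(0,\rho_k/2)$ by time $t_k$ is at most $c2^{-k}$. Both bounds are summable in $k$. Hence, for almost every $\omega$, with $\tilde X$-probability tending to $1$ the path stays in this ball, and $I_k'\to b$ in probability.

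Note that $2n_k\leq\rho_k/2$. If there is a $k$-seed in $B(0,\rho_k)$, then $I_k=I_k'$ for paths staying in $B(0,\rho_k/2)$. If there is none in $B(0,3\rho_k)$, then $I_k=0$ for such paths. The first event has probability at least $c/k$, and the probability of the second tends to $1$. By independence in $k$, each occurs infinitely often. So $e^{-2b}$ and $e^{-b}$ are both limit points of $\psi_k$. \qed

\section{Two models: site weights and edge weights}\label{model}

In this section we check the assumptions of Theorem 1.1 for the models of the introduction.

\paragraph{Proof of Theorem 1.2} \emph{Site weights.} Let $a^*=\sup_{r\geq1}r^{-d}\sum_{0<|z|\leq r}a(\xi_z)$. If $\Phi(u,v)\leq a(u)a(v)$, then $w^*\leq a(\xi_0)\,a^*$. By the dominated ergodic theorem, the two factors are square integrable in the first case, and they are integrable and independent in the third. In the second case $w^*\leq3^da(\xi_0)+a^*\in L^1$. This proves (A2).

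Apply \eqref{space} to a countable convergence determining family of bounded continuous functions of $\xi_z$, and to $a\one_{\{a>N\}}(\xi_z)$ for $N\in\mathbb N$. Almost surely, for every $0\leq g\in C_c(\R^d)$,
\begin{equation}\label{emp}
n^{-d}\sum_zg(z/n)\,\delta_{\xi_z}\longrightarrow\Big(\int g\Big)\lambda\qquad\mbox{weakly,}
\end{equation}
and $a$ is uniformly integrable with respect to these measures. The function $\Phi(\xi_0,\cdot)$ is continuous and bounded by a multiple of $1+a$, so it can be used as a test function in \eqref{emp}. This gives (A1), with
$$\kappa^\omega=\Big(\int\Phi(\xi_0,v)\,\lambda(dv)\Big)\,dz\;,\qquad\EE\kappa^\omega=\bar w\,dz\;.$$
The weights do not all vanish, and almost surely every $\xi_x$ lies in the support of $\lambda$. By continuity of $\Phi$ it follows that $\bar w>0$. So for some $\eta>0$ the open set $\{v:\Phi(\xi_0,v)>\eta\}$ has positive $\lambda$-measure with positive probability. Now (A3) follows from \eqref{emp} and the portmanteau theorem.

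\emph{Edge weights.} We have $w_{0z}=W_{0z}$ if $z$ is lexicographically positive, and $w_{0z}=W_{z0}$ if it is negative. Both $(W_{0z})_z$ and $(W_{z0})_z$ are stationary fields, so the dominated ergodic theorem gives (A2). By \eqref{space}, their rescaled measures converge to $W^+dz$ and $W^-dz$, where $W^\pm$ are random variables with mean $\EE W_{00}$. These limits give no mass to the hyperplane $\{z_1=0\}$. Hence (A1) holds, with
$$\kappa^\omega=\big(W^+\one_{\{z_1>0\}}+W^-\one_{\{z_1<0\}}\big)\,dz\;,\qquad\EE\kappa^\omega=\bar w\,dz\;.$$
Finally choose $\eta>0$ with $\PP(W_{00}\geq\eta)>0$. The same argument applied to the field $\one_{\{W_{xy}\geq\eta\}}$ gives (A3). \qed

\end{document}
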